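\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{On Gromov ellipticity of varieties fibred over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth varieties with a torus action of complexity one are algebraically elliptic in the sense of Gromov. Such a variety, complete or not, is elliptic if and only if it is dominated by an affine space. This can be read off from its invertible functions and its quotient map. We apply the same method to smooth affine surfaces and decide ellipticity for all of them except those $\BA^1$-fibred over $\BP^1$ with a Platonic triple of multiple fibres.
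\end{abstract}

\maketitle

\section{Introduction}

Smooth varieties on which polynomial curves move freely behave in many respects like affine spaces. A notion which makes this precise is Gromov's algebraic ellipticity (\cite[3.5]{Gr}). An elliptic variety is dominated by an affine space, and Gromov asked whether every smooth complete unirational variety is elliptic. The answer is positive for rational varieties (\cite{AKZ}, \cite{Ba}), cubic hypersurfaces (\cite{KZ}) and quartic double spaces (\cite{DKZ}).

For a non-complete variety the corresponding question is whether a dominant morphism from an affine space forces ellipticity. Here rationality is far from sufficient, and most known examples come from actions of the additive group (\cite{AFKKZ}, \cite{KKT}). In particular, a smooth toric variety is elliptic exactly when it has no torus factor (\cite{AKZ}).

We answer the question for the class which comes next after toric varieties, namely for varieties with a torus action whose general orbits have codimension one. We also answer it for most affine surfaces.

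A smooth variety $X$ is called \emph{elliptic} if there are a vector bundle $E\to X$ and a morphism $s:E\to X$ such that, for every $x\in X$, the map $s|_{E_x}$ sends $0$ to $x$ and is a submersion at $0$.

Let $\pi:X\dashrightarrow\BP^1$ be a dominant rational map. Denote by $m_p$ the \emph{smallest} multiplicity of a component of the fibre over $p$, with $m_p=\infty$ for an empty fibre (compare \cite{Ca}). Call the fibre multiple if $m_p>1$, and put $\delta=\sum_p(1-1/m_p)$. The inequality $\delta<2$ holds in two situations:

-- there are at most two multiple fibres, and at most one of them is empty;

-- there are exactly three multiple fibres, and the $m_p$ form a Platonic triple $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

Section~\ref{sprays} contains definitions and an interpolation lemma which is used in both main proofs.

In Section~\ref{torus} we show that a smooth variety of complexity one is elliptic if and only if its invertible functions are constant, its quotient curve is $\BP^1$, and $\delta<2$ (Theorem~\ref{main}). Within this class, ellipticity therefore descends along finite morphisms, is invariant under equivariant blow-ups and blow-downs, and follows from the algebraic convex approximation property (Corollary~\ref{stab}). The corresponding questions for general varieties are discussed in \cite{Za}.

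The closest earlier results concern trinomial varieties, which are the spectra of Cox rings in complexity one (\cite{HS}). Gaifullin (\cite{Ga}) found flexible trinomial hypersurfaces. Petrov (\cite{Pe}) proved that $Y\times\BA^1$ is flexible if $Y$ is a trinomial variety without free variables which admits a non-trivial $\mathbb G_a$-action. In these cases the smooth locus of $Y$ is elliptic. Theorem~\ref{main} requires no $\mathbb G_a$-action (see Example~\ref{ex}). The Platonic condition already occurs in Arzhantsev's criterion for the existence of a single Schwarz--Halphen curve on a trinomial hypersurface (\cite{Ar2}). We need such curves through every point and in enough directions, depending regularly on the point. To build them we use twists of Klein's invariant forms, a device familiar from Beukers' work on generalized Fermat equations (\cite{Be}).

In Section~\ref{surf} we prove that an $\BA^1$-fibred smooth affine surface is elliptic in the first of the two situations above (Theorem~\ref{surface}). This completes the classification of elliptic affine surfaces carrying a non-trivial action of a connected algebraic group. For $\BA^1$-fibrations in the second situation we have not been able to decide ellipticity.

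We work over an algebraically closed field $k$ of characteristic zero. Varieties are irreducible and separated. When a point $x$ of a smooth variety $X$ is fixed, $R$ is its local ring, $\fm$ is the maximal ideal, $K=k(X)$, and a bar denotes reduction modulo $\fm$. The henselization $R^h$ is a domain, and $K\cap R^h=R$. Two elements of a ring are \emph{comaximal} if they generate the unit ideal. A \emph{polynomial curve} is a morphism $\BA^1\to X$.

For ellipticity we refer to the survey \cite{Za}, and for affine surfaces to \cite{Mi}.

\section{Properties of sprays}\label{sprays}

\begin{Definition}
A \emph{spray at $x$} is a morphism $s:\Spec R[t]\to X$ whose restriction to $t=0$ is the canonical morphism $\Spec R\to X$. Modulo $\fm$ it gives a polynomial curve through $x$. The tangent vector of this curve at $t=0$ is the \emph{velocity} of $s$.
\end{Definition}

A spray at $x$ extends to $U\times\BA^1$ for some neighbourhood $U$ of $x$. So Gromov's localization principle takes the following form.

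\begin{property}[{\cite[Lemma 2.5]{KZ}}]\label{local}
If for every $x\in X$ the velocities of the sprays at $x$ span $T_xX$, then $X$ is elliptic.
\end{property}

\begin{Definition}
Let $\pi:X\dashrightarrow C$ be a dominant rational map to a smooth projective curve. For $p\in C$ let $m_p$ be the smallest multiplicity of a component of the divisor $\pi^*p$, and let $m_p=\infty$ if $\pi^*p=0$. Put $\delta(\pi)=\sum_p(1-1/m_p)$.
\end{Definition}

\begin{property}\label{hurwitz}
If $\pi$ is a morphism which is non-constant on some polynomial curve $\gamma$, then $C\cong\BP^1$ and $\delta(\pi)<2$.
\end{property}

\begin{proof}
Extend $\pi\circ\gamma$ to a morphism $\BP^1\to C$ of degree $d$. Then $C\cong \BP^1$. Since $X$ is smooth, every point $t\ne\infty$ over $p$ has ramification index at least $m_p$. The Hurwitz formula gives $2d-2\ge d\,\delta(\pi)-1$.
\end{proof}

\begin{property}\label{comax}
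Let $P,Q\in R[t]$. If the leading coefficient of $P$ is invertible and $\ov P,\ov Q$ are coprime, then $P$ and $Q$ are comaximal.
\end{property}

\begin{proof}
Apply Nakayama's lemma to the finite $R$-module $R[t]/(P,Q)$.
\end{proof}

The next lemma turns a factorization of the value $\psi(0)$ into a factorization of the polynomial $\psi$, at the cost of a substitution.

\begin{Lemma}\label{interp}
Let $\xi=\prod_j z_j^{n_j}$ be a non-empty product with $0\ne z_j\in\fm$ and $n_j\ge1$, and let $c_j\in k^*$. Let $\psi\in R[t]$ have invertible leading coefficient. Assume that $\ov\psi$ has simple roots and $\psi(0)\equiv\xi \pmod{\xi^2}$. Then there are $h,Z_j,Y\in R[t]$ such that, with $\Xi=\prod_j Z_j^{n_j}$,
$$h(0)=0,\quad Z_j(0)=z_j,\quad \ov Z_j'(0)=c_j,\quad \psi(h)=Y\Xi,\quad Y\equiv1\pmod \Xi.$$
\end{Lemma}

\begin{proof}
The algebra $R'=R[\theta]/(\psi(\theta))$ is finite \'etale of rank $d=\deg\psi$. Write $R'\otimes_RR^h=(R^h)^d$, the first factor corresponding to the root $0$ of $\ov\psi$. The first component of $\theta$ is $\xi$ times a unit, and the other components are units. So we can choose $\sigma\in\theta^2R'$ whose $d$ residues $\sigma_1=0,\sigma_2,\dots,\sigma_d\in k$ are distinct.

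Put $\tau_j=\sigma-z_j/c_j$. The first component of $\tau_j$ is $-z_j/c_j$ times a unit with residue $1$, and the others are units. Therefore $z_j/\Nm(-\tau_j)$ is a unit of $R$, where $\Nm$ is the norm from $R'[t]$ to $R[t]$. The polynomial
$$Z_j=z_j\Nm(t-\tau_j)/\Nm(-\tau_j)$$
satisfies $Z_j(0)=z_j$ and $\ov Z_j'(0)=c_j$.

Let $\Pi=\prod_j(t-\tau_j)^{n_j}$. The natural homomorphism
$$R[t]/(\Xi^2)\longrightarrow R'[t]/(\Pi^2)$$
is a map of finite free $R$-modules. Modulo $\fm$ it is the isomorphism of the Chinese remainder theorem for the points $\sigma_i$. Hence it is an isomorphism, and we may regard $\theta$ as a root of $\psi$ in $R[t]/(\Xi^2)$.

Choose $h\in R[t]$ congruent to $\theta+\Xi/\psi'(\theta)$ modulo $\Xi^2$. Then $\psi(h)\equiv\Xi\pmod{\Xi^2}$, which defines $Y$. The value $\theta_0\in R/(\xi^2)$ of $\theta$ at $t=0$ is the root of $\psi$ with residue $0$, because $\sigma_i\ne0$ for $i>1$. So $\theta_0\in(\xi)$, and Taylor's formula at $\theta_0$ gives $\xi=\psi(0)=-\theta_0\psi'(\theta_0)$ in $R/(\xi^2)$. Thus $h(0)$ is divisible by $\xi^2=\Xi(0)^2$. Subtracting a multiple of $\Xi^2$ from $h$, we get $h(0)=0$.
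\end{proof}

\section{Torus actions}\label{torus}

In this section $X$ is a smooth variety with an effective action of a torus $T$ of dimension $\dim X-1$. The field $K^T$ is the function field of a smooth projective curve $C$. We denote by $\pi:X\dashrightarrow C$ the quotient map.

\begin{Theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item $X$ is elliptic.
\item There is a dominant morphism from an affine space to $X$.
\item Two general points of $X$ are joined by a chain of polynomial curves.
\item $\CO(X)^*=k^*$, $C\cong\BP^1$ and $\delta(\pi)<2$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Almost all the work is in the implication $(4)\Rightarrow(1)$, so we outline it first. A spray at $x$ is obtained from a polynomial solution of the trinomial relations between the local equations of the invariant divisors. We construct a solution which moves $x$ off all these divisors, but which may meet one fibre with too small a multiplicity. Klein's forms allow us to raise this multiplicity step by step, along a chain of greatest common divisors. The same forms then give velocities in all directions along the orbit of $x$.

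We use throughout Sumihiro's theorem (\cite{Su}) that $X$ is covered by invariant affine open sets. The ring of such a set, as well as any invariant ideal in it, is spanned by semi-invariants.

\begin{Lemma}\label{luna}
Suppose that $\pi$ is not defined at $x$. Then $C\cong\BP^1$ and every fibre passes through $x$. Moreover, for a suitable coordinate on $\BP^1$ and every $p\ne0,\infty$, exactly one component of $\pi^*p$ passes through $x$, and it has multiplicity one.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{luna}]
A rational map from a smooth variety to a projective curve of positive genus is a morphism. So $C\cong\BP^1$ and $\pi=a/b$ with coprime $a,b\in\fm$. Hence all fibres pass through $x$, and no non-constant element of $K^T$ is regular at $x$.

Take an invariant affine neighbourhood $U$ of $x$ in which the orbit $Tx$ is closed. Then $\CO(U)^T=k$. By Luna's slice theorem (\cite[III.1]{Lu}), $U$ is a homogeneous vector bundle over $Tx$. Characters of the stabilizer of $x$ extend to $T$, so $U\cong\mathbb G_m^s\times\BA^n$, with $T$ acting as a subtorus of codimension one in $\mathbb G_m^{s+n}$. Thus $K^T$ is generated by a primitive Laurent monomial. Its fibres in $U$ over $p\neq0,\infty$ are reduced and irreducible.
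\end{proof}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Invertible functions are constant on polynomial curves. So $(3)\Rightarrow(4)$ follows from Property~\ref{hurwitz} if $\pi$ is a morphism, and from Lemma~\ref{luna} otherwise.

From now on we assume (4) and fix $x\in X$. We choose a coordinate $\zeta$ on $\BP^1$ so that the empty fibre, if there is one, lies over $\infty$, and so that one of the following holds.

\smallskip
{\bf Case 1.} $\pi$ is not defined at $x$, and $\zeta$ is as in Lemma~\ref{luna}.

{\bf Case 2.} $\pi(x)=0$, and all multiple fibres lie over $\{0,\infty\}$.

{\bf Case 3.} $\pi(x)=0$, and either the fibre over $0$ is not multiple or there are three multiple fibres.
\smallskip

An invariant prime divisor is called horizontal if it lies in no fibre. There are finitely many of these. Fix an invariant affine neighbourhood $U_x$ of $x$, and for each horizontal $E$ an invariant affine open set $U_E$ meeting $E$.

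For a large finite set $P=\{p_0=\infty,\ p_1=0,\ p_2,\dots,p_r\}$, $r\ge2$, there is an invariant open subset $X_0\cong(\BP^1-P)\times T$ of $X$. We regard the characters $\chi\in M=\Hom(T,\mathbb G_m)$ as functions on $X_0$. Let $\DD$ be the set of prime divisors in $X-X_0$. Enlarging $P$, we may assume that for $q\notin P$ the fibre $\pi^*q$ is a prime divisor which meets $X_0$, $U_x$ and all $U_E$. Then $\DD$ consists of the horizontal divisors and of subsets $\DD_0,\dots,\DD_r$, where
$$\pi^*p_i=\sum_{D\in\DD_i}l_DD.$$
Write $m_i=m_{p_i}$. If $\DD_i\ne\emptyset$, choose $D_i\in\DD_i$ with $l_{D_i}=m_i$. In Case 1, for $i\ge2$, let $D_i$ be the component through $x$.

Let $I$ be the set of $D\in\DD$ containing $x$. For $D\in I$ let $z_D\in\CO(U_x)$ be a semi-invariant generating the ideal of $D$ in $R$. For $D\in\DD-I$ put $z_D=1$. Write $\zeta=a/b$ with coprime $a,b\in R$, and put
$$L_0(A,B)=B,\qquad L_i(A,B)=A-p_iB\quad(i\ge1).$$
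Then $L_i(a,b)=\ep_i\prod_{D\in\DD_i}z_D^{l_D}$ with $\ep_i\in R^*$.

\begin{Definition}\label{solution}
A \emph{solution} is a family of polynomials $Z_D\in R[t]$, $D\in\DD$, such that
\begin{enumerate}
\item[(S1)] $Z_D(0)=z_D$ and $\ov Z_D\ne0$;
\item[(S2)] there are $A,B\in R[t]$ with $L_i(A,B)=\ep_i\prod_{D\in\DD_i}Z_D^{l_D}$ for all $i$;
\item[(S3)] $Z_D$ and $Z_{D'}$ are comaximal for $D\ne D'$, unless both $D$ and $D'$ lie in $I$.
\end{enumerate}
A \emph{solution with remainder $Y^d$} is defined in the same way, except that for $i=1$ the right side of (S2) has an extra factor $Y^d$. Here $Y\in R[t]$ is comaximal with all $Z_D$, and $Y(0)=1$.
\end{Definition}

For $D=\pi^*q$, $q\notin P$, put $z_D=a-qb$ and $Z_D=A-qB$. Now $z_D$ and $Z_D$ are defined for all invariant prime divisors.

\begin{Lemma}\label{tospray}
Every solution defines a spray $s$ at $x$ such that for every semi-invariant $f\in K^*$
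\begin{equation}\label{pull}
s^*f=f\prod_D(Z_D/z_D)^{\ord_Df},
\end{equation}
the product being taken over all invariant prime divisors.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{tospray}]
Define a rational map $s:\Spec R[t]\dashrightarrow X_0$ by $s^*\zeta=A/B$ and by \eqref{pull} for $f\in M$. By (S2), formula \eqref{pull} also holds for $f=\zeta-q$, $q\in k$. Hence it holds for all semi-invariants. By (S1), $s$ is the canonical map at $t=0$.

Let $\fp\in\Spec R[t]$. By \eqref{pull}, $s^*f$ equals $\prod Z_D^{\ord_Df}$ up to a unit of $R$. So $s$ is regular at $\fp$ as soon as some invariant affine open set meets every invariant prime divisor $D$ with $Z_D\in\fp$.

By (S3), the set $J=\{D\in\DD: Z_D\in\fp\}$ is contained in $I$ or has one element. If $J\subset I$, take $U_x$. If $J=\{E\}$ with $E$ horizontal, take $U_E$. If $J=\{D\}$ with $D\in\DD_i$, then $L_i(A,B)\in\fp$ and $L_j(A,B)\notin\fp$ for $j\ne i$. In this case $A-qB\notin\fp$ for all $q\notin P$, and any invariant affine open set meeting $D$ will do.
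\end{proof}

We now introduce Klein's forms. Let $e=(e_0,\dots,e_r)$ be positive integers such that those greater than $1$ are either absent, or two equal numbers, or a Platonic triple. Then there is a Galois covering $\BP^1\to\BP^1$, of some degree $N$, with ramification index $e_i$ over $p_i$ and unramified elsewhere (\cite{Kl}). In other words, there are forms $F_i$ of degree $d_i=N/e_i$ on $V=k^2$ such that $\prod F_i$ is square-free, the covering is $\zeta=F_1^{e_1}/F_0^{e_0}$, and
\begin{equation}\label{syz}
F_i^{e_i}=L_i(F_1^{e_1},F_0^{e_0}).
\end{equation}

Call $e$ \emph{admissible} if $m_i$ divides $e_i$ whenever $i\ne1$ and $\DD_i\neq\emptyset$, and if $d_0=1$ whenever $\DD_0=\emptyset$. Since $\delta(\pi)<2$, there is an admissible $e$ with $m_1\mid e_1$. Indeed, with three multiple fibres take $e_i=m_i$, and otherwise take a suitable cyclic covering.

In Case 3 there is also an admissible $e$ with $e_1=d$, for every divisor $d$ of $m_1$. For $d=1$ make the choice just described, disregarding $p_1$. For $d>1$ there are three multiple fibres, one of them over $p_1$, and the triple remains Platonic when $m_1$ is replaced by $d$.

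The Jacobian of $(F_0,F_1)$ vanishes only on the lines $F_i=0$ with $i\ge2$. Outside these lines we have a vector field $\mu$ on $V$ with $\mu F_0=0$ and $\mu F_1=1$. By Euler's formula, $v$ and $\mu(v)$ are linearly independent when $F_0(v)\ne0$. Define binary forms
\begin{equation}\label{Phi}
\Phi_i(\alpha,\beta)=F_i\bigl(\alpha v+\beta F_1(v)\mu(v)\bigr)\big/F_i(v).
\end{equation}

\begin{Lemma}\label{klein}
The coefficients of $\Phi_i$ belong to $k[\zeta,(\zeta-p_2)^{-1},\dots,(\zeta-p_r)^{-1}]$. Moreover,
\begin{enumerate}
\item[(K1)] $\Phi_i(1,0)=1$ and $L_i(\zeta\Phi_1^{e_1},\Phi_0^{e_0})=L_i(\zeta,1)\Phi_i^{e_i}$;
\item[(K2)] at $\zeta=0$ we have $\Phi_1=\alpha^{d_1-1}(\alpha+\beta)$, and $\Phi_i=\alpha^{d_i}$ for $i\ne1$;
\item[(K3)] the discriminant of $\prod_i\Phi_i$ has no zeros outside $P$;
\item[(K4)] if $d_0=1$, then $\Phi_0=\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{klein}]
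A linear map of $V$ which induces a deck transformation multiplies each $F_i$ by a constant. So it preserves the field $F_1\mu$ and the coefficients of $\Phi_i$. This applies in particular to scalar maps. Hence the coefficients are rational functions of $\zeta$.

By Taylor's formula,
$$F_1(\alpha v+\beta F_1\mu)\equiv F_1\cdot(\alpha^{d_1}+\alpha^{d_1-1}\beta)\pmod{F_1^2}.$$
Therefore all $\Phi_i$ are regular where $\prod_{i\ne1}F_i\ne0$, and (K2) holds. Item (K1) follows from \eqref{syz}, item (K3) from the independence of $v$ and $\mu(v)$, and item (K4) from $\mu F_0=0$.
\end{proof}

\begin{Lemma}\label{modify}
Consider a solution, possibly with remainder, and put $H=t^2\prod_{D\in\DD}Z_D$. Let $\alpha,\beta\in R[t]$, where $\beta$ is divisible by a sufficiently high power of $H$ and $\alpha$ is comaximal with $\beta$. Let $\vp_i$ be the value of $\Phi_i(\alpha,\beta)$ at $\zeta=A/B$. Then $\vp_i\in R[t]$ and $\vp_i\equiv\alpha^{d_i}\pmod H$. The polynomials $H,\vp_0,\dots,\vp_r$ are pairwise comaximal, provided that $\alpha=1$ or there is no remainder. Finally,
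\begin{equation}\label{new}
L_i(A\vp_1^{e_1},B\vp_0^{e_0})=L_i(A,B)\,\vp_i^{e_i}\quad\text{for all }i.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{modify}]
For $i\ne1$ the polynomial $L_i(A,B)$ divides a power of $H$. So the coefficients of $\Phi_i$ at $\zeta=A/B$ lie in $R[t][1/H]$. Together with (K1) this gives the first assertion and \eqref{new}. Since $\alpha$ is comaximal with $H$, so is $\vp_i$.

Let $\fp$ be a prime not containing $H$. If $A\notin\fp$, then at most one $\vp_i$ lies in $\fp$, by (K3). If $A\in\fp$, then there is a remainder, so $\alpha=1$. By (K2), only $\vp_1$ can then lie in $\fp$.
\end{proof}

Let $I_*$ be the set of $D\in I$ which are horizontal or belong to $\DD_0\cup\DD_1$. In Cases 2 and 3 we have $I_*=I$.

\begin{Lemma}\label{normal}
For general $(c_D)\in k^{I_*}$ there is a solution with $\ov Z_D'(0)=c_D$ for all $D\in I_*$.
\end{Lemma}

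\begin{proof}[Proof of Lemma~\ref{normal}]
For horizontal $E$ put $Z_E=z_E+c_Et$ if $E\in I$, and $Z_E=1$ otherwise. By Property~\ref{comax}, $Z_E$ is comaximal with every polynomial which takes the value $1$ at $t=0$. So the horizontal divisors cause no trouble in (S3).

\smallskip
{\bf Cases 1 and 2.} For $D\in\DD_0\cup\DD_1$ put $Z_D=z_D+c_Dt$ if $D\in I$, and $Z_D=1$ otherwise. This determines $A$ and $B$. For $i\ge2$ we have $m_i=1$. Put $Z_{D_i}=L_i(A,B)/\ep_i$, and $Z_D=1$ for the other $D\in\DD_i$. Then (S2) holds, and (S1) holds for general $c_D$. In Case 1 we have $Z_D=1$ for all $D\notin I$. In Case 2 the polynomial $B=b$ is a unit, so the $L_i(A,B)$ are pairwise comaximal. In both cases (S3) follows.

\smallskip
{\bf Case 3.} Write $\DD_1=\{G_0,\dots,G_n\}$ with $G_0=D_1$, and put
$$g_j=\gcd(l_{G_0},\dots,l_{G_j}),\qquad g=g_n.$$
Every $g_j$ divides $g_0=m_1$. For $j=n,n-1,\dots,0$ we construct a solution with remainder $Y^{g_j}$ and with the prescribed derivatives. This is enough, since for $j=0$ the remainder is removed by multiplying $Z_{D_1}$ by $Y$.

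We begin with $j=n$. We have $a=\ep_1\xi^g$, where $\xi=\prod_{D\in I\cap\DD_1}z_D^{l_D/g}$, and $b$ is a unit. Take an admissible $e$ with $e_1=g$. Evaluating the coefficients at $\zeta=a/b$, put
$$\Psi_1(\alpha,\beta)=\xi\,\Phi_1(\alpha,\beta/\xi),\qquad \Psi_i(\alpha,\beta)=\Phi_i(\alpha,\beta/\xi)\quad(i\ne1).$$
We claim that these forms have coefficients in $R$ and that $\prod\ov\Psi_i$ is square-free.

Choose $\eta\in R^h$ with $\eta^g=\ep_1$. The map $(F_0,F_1)$ is \'etale at the non-zero points of the lines $F_1=0$. So there is $v\in(R^h)^2$ with $F_0(v)^{e_0}=b$ and $F_1(v)=\eta\xi$. By \eqref{Phi}, each $\Psi_i$ equals $F_i(\alpha v+\beta\eta\mu(v))$ up to a unit of $R^h$. Since $v,\eta\mu(v)$ is a basis of $(R^h)^2$, the claim follows.

Choose $c\in k$ with $\ov\Psi_1(c,1)\ne0$, and put $\psi_i(t)=\Psi_i(1+ct,t)$. If $\DD_0=\emptyset$, then $\Psi_0=\alpha$ by (K4). In that case we take $c=0$, so that $\psi_0=1$. The $\psi_i$ are pairwise comaximal, because the resultants of the $\Psi_i$ are units. We have $\psi_1(0)=\xi$, and $\psi_i(0)=1$ for $i\ne1$.

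Lemma~\ref{interp} applies to $\psi_1$. It gives $h$, $Y$, and polynomials $Z_D$ for $D\in I\cap\DD_1$, with $\ov Z'_D(0)=c_D$ and $Y(0)=1$. Put $Z_{D_i}=\psi_i(h)^{e_i/m_i}$ for $i\ne1$, $\DD_i\neq\emptyset$, and put $Z_D=1$ for the remaining $D\in\DD_0\cup\dots\cup\DD_r$. By (K1) this is a solution with remainder $Y^g$, for which $A=\ep_1\psi_1(h)^g$ and $B=b\psi_0(h)^{e_0}$.

Now suppose that we have a solution with remainder $Y^{g_j}$, $j\ge1$. Since $g_j=\gcd(g_{j-1},l_{G_j})$, there are positive integers $u,w$ with
\begin{equation}\label{euclid}
g_j+u\,g_{j-1}=w\,l_{G_j}.
\end{equation}
Take an admissible $e$ with $e_1=g_{j-1}$. We apply Lemma~\ref{modify} with $\alpha=1$.

The polynomial $Y$ divides $A$ and is comaximal with $H$. So by (K2), $\Phi_1(1,\beta)$ reduces to $1+\beta$ modulo $Y$. By Hensel's lemma and the Chinese remainder theorem, we can choose $\beta$ divisible by a high power of $H$ and such that $\vp_1\equiv Y^u\pmod{Y^{u+1}}$. Write $\vp_1=Y^uY_1$. Then $Y_1$ and the $\vp_i$, $i\neq1$, are congruent to $1$ modulo $Y$ and take the value $1$ at $t=0$. Hence $H$, $Y$, $Y_1$ and the $\vp_i$, $i\ne1$, are pairwise comaximal. If $\DD_0=\emptyset$, then $\vp_0=1$.

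Multiply $Z_{G_j}$ by $Y^w$, and multiply $Z_{D_i}$ by $\vp_i^{e_i/m_i}$ for $i\ne1$, $\DD_i\ne\emptyset$. By \eqref{new} and \eqref{euclid} we obtain a solution with remainder $Y_1^{g_{j-1}}$. All the new factors equal $1$ at $t=0$, so the numbers $\ov Z'_D(0)$, $D\in I$, have not changed.
\end{proof}

Let $W\subset k^{\DD}$ be the space of vectors $(w_D)$ for which $\sum_{D\in\DD_i}l_Dw_D$ does not depend on $i$. An empty sum is zero.

\begin{Lemma}\label{tangent}
Fix a solution $(Z_D)$. Consider the vectors $w\in W\otimes_kR$ for which there is a solution congruent to $\bigl(Z_D(1+w_Dt)\bigr)$ modulo $t^2$. Their reductions $\ov w$ span $W$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{tangent}]
Denote by $[D]$ the standard basis vectors of $k^\DD$. The space $W$ is spanned by
\begin{enumerate}
\item[(a)] the vectors $[E]$, where $E$ is horizontal;
\item[(b)] the vector $\sum_i[D_i]/m_i$, which is present only if $\DD_0\ne\emptyset$;
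\item[(c)] the vectors $m_i[D]-l_D[D_i]$, where $D\in\DD_i$ and $D\ne D_i$.
\end{enumerate}
We realize a non-zero multiple of each of them. Take an admissible $e$ with $m_1\mid e_1$. Since $\ov H\ne0$, the polynomial $1+ct$ is comaximal with $H$ for general $c\in k$.

For (a), multiply $Z_E$ by $1+ct$.

For (b), apply Lemma~\ref{modify} with $\alpha=1+ct$ and $\beta$ a high power of $H$, and multiply every $Z_{D_i}$ by $\vp_i^{e_i/m_i}$. This gives $w=cN\sum_i[D_i]/m_i$.

For (c), put $l=l_D$. Choose $t_1\in k$ with $\ov H(t_1)\ne0$. The residue of $\zeta_1=A(t_1)/B(t_1)\in R$ is not in $P$. Let $\psi(t)$ be the value of $\Phi_i(1+ct,t)$ at $\zeta=\zeta_1$. By (K3) we can choose $c\in k$ so that $\psi$ has degree $d_i$, its leading coefficient is invertible, and $\ov\psi$ has simple roots. If $\DD_0=\emptyset$, then $i\ne0$, and by (K3) and (K4) we can and do take $c=0$. For general $t_2\in k$ the polynomial $G(t)=\psi(t+t_2)/\psi(t_2)$ satisfies $G(0)=1$ and $\ov G'(0)\ne0$.

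Choose $h\in R[t]$ with $h\equiv t\pmod{t^2}$ and $h\equiv t_1\pmod{G^{l+1}}$, and substitute $h$ for $t$ in the solution. The new solution agrees with the old one modulo $t^2$. For the new solution, $H$ is comaximal with $G$ and $A/B\equiv\zeta_1\pmod{G^{l+1}}$.

Modulo $G$ the element $t+t_2$ is a root of $\psi$ at which $\psi'$ is invertible. So we can choose $\beta$ divisible by a high power of $H$ and such that $\psi(\beta)\equiv G^l\pmod{G^{l+1}}$. Apply Lemma~\ref{modify} with $\alpha=1+c\beta$. Then all $\vp_j$ are congruent to $1$ modulo $H$, and $\vp_0=1$ if $\DD_0=\emptyset$. Moreover $\vp_i=G^l\vp$ with $\vp\equiv1\pmod G$.

Multiply $Z_D$ by $G^{e_i}$ and $Z_{D_i}$ by $\vp^{e_i/m_i}$. For $j\ne i$, $\DD_j\ne\emptyset$, multiply $Z_{D_j}$ by $\vp_j^{e_j/m_j}$. The result is a solution, with
$$w=\frac{e_i}{m_i}\,G'(0)\bigl(m_i[D]-l[D_i]\bigr).$$
\end{proof}

We can now finish the proof of the theorem. Let $\Sigma\subset T_xX$ be the span of the velocities of the sprays given by solutions.

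Define $\lambda:W\to\Lie T=\Hom(M,k)$ by $\lambda(w)(\chi)=\sum_{D\in\DD}w_D\ord_D\chi$. This map is surjective. Otherwise, since it is defined over $\mathbb Q$, some non-trivial $\chi\in M$ annihilates its image. The divisor of $\chi$ is then $\sum r_i\pi^*p_i$ with $r_i\in\mathbb Q$ and $\sum r_i=0$. So a power of $\chi$ has the same divisor as a function of $\zeta$. Their quotient is a non-constant invertible function on $X$, contrary to (4).

Let $s$ and $s_1$ be the sprays of two solutions related by $w$ as in Lemma~\ref{tangent}. Modulo $t^2$, both $A$ and $B$ are multiplied by the same factor, so $s_1^*\zeta\equiv s^*\zeta$. By \eqref{pull}, for a semi-invariant $f\in\CO(U_x)$ of weight $\chi$,
$$s_1^*f\equiv s^*f\cdot\bigl(1+t\,\lambda(w)(\chi)\bigr)\pmod{t^2}.$$
Thus the two velocities differ by the value at $x$ of the vector field $\lambda(\ov w)$. Solutions exist by Lemma~\ref{normal}. So by Lemma~\ref{tangent}, $\Sigma$ contains the tangent space of the orbit $Tx$.

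The ideal of the closure of this orbit in $U_x$ is spanned by semi-invariants vanishing at $x$. Each of them is divisible in $R$ by the equation of an invariant prime divisor through $x$. Such a divisor either belongs to $I_*$ or, in Case 1, has an equation $a-qb$; and in Case 1 both $a$ and $b$ lie in the ideal generated by the $z_D$, $D\in I_*$. Hence these $z_D$ generate the ideal of the orbit in $R$. So the tangent space of the orbit is the kernel of
$$(dz_D)_{D\in I_*}:T_xX\to k^{I_*}.$$
By \eqref{pull}, this map sends the velocity of a solution to $(\ov Z'_D(0))$. By Lemma~\ref{normal} it maps $\Sigma$ onto $k^{I_*}$. Therefore $\Sigma=T_xX$, and $X$ is elliptic by Property~\ref{local}.
\end{proof}

A complex variety has the \emph{algebraic convex approximation property} if holomorphic maps to it from compact convex sets in $\mathbb C^n$ can be approximated by morphisms from $\mathbb C^n$. Elliptic varieties have this property by a theorem of Forstneri\v c (see \cite[Section 3.1]{Za}).

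\begin{cor}\label{stab}
Let $X$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If some elliptic variety admits a dominant morphism to $X$, then $X$ is elliptic.
\item If $k=\mathbb C$ and $X$ has the algebraic convex approximation property, then $X$ is elliptic.
\item Let $X'$ be the complement of an invariant closed subset of codimension at least two in $X$, or a smooth $T$-variety with an equivariant proper birational morphism to $X$. Then $X'$ is elliptic if and only if $X$ is.
\end{enumerate}
\end{cor}

\begin{proof}
In the first two items $X$ satisfies condition (2) of the theorem. Condition (4) is not affected by removing a subset of codimension two. A proper birational morphism $X'\to X$ is an isomorphism over the complement of such a subset. So the third item follows from the first.
\end{proof}

\begin{Example}\label{ex}
Let $Y=\{M_0+M_1+M_2=0\}$, where the $M_i$ are non-constant monomials in disjoint sets of variables. Let $m_i$ be the smallest exponent in $M_i$. Then \emph{the smooth locus of $Y$ is elliptic if and only if $1/m_0+1/m_1+1/m_2>1$.}

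Indeed, $Y$ is normal (\cite[Section 2]{ABHW}) and positively graded, so its smooth locus has only constant invertible functions. Let $T$ be the identity component of the group of diagonal maps preserving $(M_0:M_1:M_2)$. The function $M_0/M_1$ defines a Galois covering $C\to\BP^1$, of some degree $d$, branched at most over the three points $M_i=0$. If $n_i$ is the ramification index over $M_i=0$, then $m_p=m_i/n_i$ at each point $p$ lying over it. By the Hurwitz formula,
$$2-2g(C)-\delta(\pi)=d\,(1/m_0+1/m_1+1/m_2-1),$$
and the assertion follows from Theorem~\ref{main}.

For instance, the smooth locus of the threefold $x^5w^7+y^2+z^3=0$ is elliptic. This threefold admits no non-trivial $\mathbb G_a$-action (\cite{Ar1}) and is not log terminal (\cite[Theorem 1]{ABHW}).
\end{Example}

\section{Ellipticity of a surface fibred by affine lines}\label{surf}

In this section the torus action is replaced by a fibration by affine lines. A smooth affine surface $S$ dominated by an affine space is rational and has logarithmic Kodaira dimension $-\infty$. By the theorem of Fujita, Miyanishi and Sugie, it then carries a morphism $\pi:S\to\BP^1$, not necessarily surjective, with general fibre $\BA^1$. Such a morphism is a product over a dense open subset of $\BP^1$, and the support of each fibre is a disjoint union of affine lines (see \cite[Ch.~3]{Mi} for these facts). By Property~\ref{hurwitz}, $\delta(\pi)<2$.

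\begin{Theorem}\label{surface}
Let $S$ be a smooth affine surface and $\pi:S\to\BP^1$ a morphism with general fibre $\BA^1$. If $\pi$ has at most two multiple fibres and at most one empty fibre, then $S$ is elliptic.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{surface}]
Fix $x\in S$. A spray with values in an open subset is also a spray of $S$. So, deleting if necessary one fibre which does not contain $x$, we may assume that $\pi$ is a surjective function $\zeta:S\to\BA^1$ with at most one multiple fibre. Choose $y\in\CO(S)$ and a finite set $P\subset k$, containing $\zeta(x)$, such that $(\zeta,y)$ is an isomorphism of $S-\zeta^{-1}(P)$ onto $(\BA^1-P)\times\BA^1$.

Let $F$ be a component of multiplicity $l_F$ of the fibre over $p\in P$, and let $\widehat\CO$ be the completion of $\CO(S)$ along $F$. Line bundles on $F\cong\BA^1$ are trivial and its invertible functions are constant. So the ideal of $F$ in $\widehat\CO$ has a generator $u_F$ with $u_F^{l_F}=\zeta-p$. Since $d\zeta\wedge dy\ne0$, the function $y$ is not a power series in $u_F$. Hence
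$$y=\sigma_F(u_F)+u_F^{n_F}w_F,$$
where $\sigma_F$ is a polynomial, $n_F\ge0$, and $w_F\in\widehat\CO$ is not constant on $F$. We have $\CO(S)\subset k((u_F))[w_F]$. As $w_F|_F$ is transcendental over $k$, it follows that
\begin{equation}\label{chart}
\CO(S)\subset\widehat\CO\cap k((u_F))[w_F]=k[[u_F]][w_F].
\end{equation}
In particular, $w_F$ is a coordinate on $F$.

Let $F_0$ be the component through $x$. Write $u=u_{F_0}$ and $l=l_{F_0}$, and let $z\in R$ be a local equation of $F_0$. Note that $z$ can be chosen to agree with any given generator of the ideal $(u)$ to any finite order.

\begin{Lemma}\label{lift}
Let $f\in R[t]$ and $f(0)=\zeta$. Suppose that for every $p\in P$
$$f-p=\ep_p\prod_{\zeta(F)=p}Z_F^{l_F},\qquad\ep_p\in R^*,$$
where the $Z_F\in R[t]$ are pairwise comaximal, $Z_{F_0}(0)=z$, and $Z_F(0)\in R^*$ for $F\ne F_0$. Suppose also that each $(f-p)/Z_F^{l_F}$ is an $l_F$-th power modulo $Z_F$. Then there is a spray $s$ at $x$ with $s^*\zeta=f$.
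\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lift}]
Let $\Lambda_F$ be the $Z_F$-adic completion of $R[t]$. By Hensel's lemma, $f-p=U_F^{l_F}$ for a generator $U_F$ of the ideal $Z_F\Lambda_F$. The ring $\Lambda_{F_0}/(t)$ is the $z$-adic completion of $R$, which is a domain. So after multiplying $U_{F_0}$ by a root of unity we have $U_{F_0}(0)=u$.

By the Chinese remainder theorem there is $g\in R[t]$ with
\begin{equation}\label{cong}
g\equiv\sigma_F(U_F)\pmod{Z_F^{n_F}}\quad\text{for all }F.
\end{equation}
Then $g(0)-y$ is divisible by $z^{n_{F_0}}$, that is, by $\prod Z_F(0)^{n_F}$. Subtracting a multiple of $\prod Z_F^{n_F}$, we get $g(0)=y$.

The substitution $\zeta\mapsto f$, $y\mapsto g$ defines a homomorphism $\CO(S)\to R[t][1/\prod Z_F]$. By \eqref{chart} and \eqref{cong}, its composition with the map to $\Lambda_F[1/Z_F]$ takes values in $\Lambda_F$: it is given by $u_F\mapsto U_F$ and $w_F\mapsto(g-\sigma_F(U_F))/U_F^{n_F}$. This holds for every $F$, so the homomorphism takes values in $R[t]$.
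\end{proof}

First take $f=\zeta$, with $Z_{F_0}=z$ and all other $Z_F=1$. In the proof of the lemma we may then take $g=y+tz^{n_{F_0}}$. This spray adds a unit multiple of $t$ to $w_{F_0}$, so its velocity spans $T_xF_0$.

By Property~\ref{local} it remains to find a velocity transversal to $F_0$. It is enough to find $f$ as in Lemma~\ref{lift} with $\ov Z_{F_0}'(0)\ne0$, because then $\ov f-\zeta(x)$ has a zero of order exactly $l$ at $t=0$. If $p\ne\zeta(x)$ and the fibre over $p$ has a component $F$ of multiplicity one, we put $Z_F=f-p$, and no condition arises. Polynomials $Z_F$ which are not mentioned are equal to $1$. After an affine change of $\zeta$ there are two cases.

\smallskip
{\bf Case 1.} $\zeta(x)=0$, and no other fibre over $\BA^1$ is multiple. Choose $z\equiv u+u^2\pmod{u^3}$. Then $\zeta=\ep z^l$, where $1-\ep$ is $z$ times a unit. Put
$$Z_{F_0}=z\,\frac{(1+t)^l-\ep}{1-\ep},\qquad f=\ep Z_{F_0}^l.$$
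We have $\ep\equiv(1+t)^l\pmod{Z_{F_0}}$ and $\ov Z_{F_0}'(0)\ne0$, as required.

\smallskip
{\bf Case 2.} $\zeta(x)=1$, and the multiple fibre lies over $0$. Let $F_1$ be a component of this fibre and $m$ its multiplicity. For general $c\in k$ put
$$Q(t)=\frac{c(1+t)^m-\zeta}{c-\zeta},\qquad\psi=\zeta Q^m-1.$$
The leading coefficient of $\psi$ is invertible. The only critical value of $\ov Q$ is $1/(1-c)$, so $\ov\psi$ has simple roots. Choose $z\equiv u\pmod{u^{l+1}}$. Then $\psi(0)=u^l\equiv z^l\pmod{z^{2l}}$.

By Lemma~\ref{interp}, $\psi(h)=YZ^l$, where $h(0)=0$, $Z(0)=z$, $\ov Z'(0)\ne0$ and $Y\equiv1\pmod Z$. Put $f=\zeta Q(h)^m$.

Over $0$ take $Z_{F_1}=Q(h)$. Then $\zeta\equiv c(1+h)^m$ is an $m$-th power modulo $Z_{F_1}$. Over $1$ we have $f-1=YZ^l$. If $l=1$, take $Z_{F_0}=YZ/Y(0)$. If $l>1$, take $Z_{F_0}=Z$, and take $Z_F=Y$ for a component $F$ of multiplicity one of this fibre. All the conditions of Lemma~\ref{lift} hold.
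\end{proof}

\begin{cor}
Let $S$ be a smooth affine surface with a non-trivial action of a connected algebraic group. Then $S$ is elliptic if and only if it is dominated by an affine space.
\end{cor}

\begin{proof}
The group acts through a linear quotient, so $S$ carries a non-trivial action of $\mathbb G_m$ or of $\mathbb G_a$. In the first case apply Theorem~\ref{main}. In the second case the quotient map is an $\BA^1$-fibration over an affine curve. If $S$ is dominated by an affine space, then by Property~\ref{hurwitz} this curve is $\BA^1$ and there is at most one multiple fibre over it. So Theorem~\ref{surface} applies.
\end{proof}

The condition on $l_F$-th powers in Lemma~\ref{lift} has no counterpart in Lemma~\ref{tospray}, and the factors produced by Klein's forms need not satisfy it. This is why our method does not reach $\BA^1$-fibrations with three multiple fibres.

\medskip
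{\bf Questions.}

{\bf 1.} Let $S$ be a smooth affine surface with an $\BA^1$-fibration over $\BP^1$ whose multiple fibres form a Platonic triple. Is $S$ elliptic?

{\bf 2.} Does Corollary~\ref{stab}(3) remain true for closed subsets and blow-ups which are not invariant under the torus?

\end{document}
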